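\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ms}{\mathscr}
\newcommand{\mc}{\mathcal}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\begin{document}

\title[Structure of the solutions of a sublinear problem]{The structure of the non-negative solutions of a multidimensional sublinear elliptic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-negative solutions of $-\Delta u=\la u-a(x)u^p$ in $\Om$, $u=0$ on $\pa\Om$, where $0<p<1$. L\'opez-G\'omez, Rabinowitz and Zanolin obtained a component $\ms D^+$ of such solutions whose $\la$-projection is $(\si_1,\infty)$. We prove their conjecture that its solutions tend to zero as $\la\to\infty$, with the exact rate, and answer their question about weights that vanish on a subdomain. For constant $a$ and large $\la$ we then find all non-negative solutions, if $\Om$ is strictly star-shaped or is a simply connected plane domain: they are the sums of disjointly supported translates of one radial function. In the plane, this classification holds if, and only if, $\Om$ is simply connected. If $\Om$ is convex, every solution on $\ms D^+$ is log-concave, and for large $\la$ this component consists exactly of the solutions with one bump.
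\end{abstract}

\subjclass[2020]{35B09, 35B25, 35B32, 35J61}
\keywords{Sublinear problems. Bifurcation from infinity. Multi-bump solutions. Moving planes. Log-concavity. Topology of the domain.}
\maketitle

\section{Introduction}

\noindent This paper deals with the boundary value problem
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}-\Delta u=\la u-a(x)u^p&\quad\hbox{in }\Om,\\ u=0&\quad\hbox{on }\pa\Om.\end{array}\right.
\end{equation}
Here $0<p<1$, $\Om\subset\R^N$, $N\ge1$, is a bounded domain of class $\mc C^\infty$ with outward unit normal $n$, and $a\gneq0$ is H\"older continuous on $\bar\Om$. We set
$$
q:=1-p,\qquad a_L:=\min_{\bar\Om}a,\qquad a_M:=\max_{\bar\Om}a.
$$
The first two Dirichlet eigenvalues of $-\Delta$ in $\Om$ are $\si_1<\si_2$, and $\varphi_1>0$ is the principal eigenfunction with maximum $1$. By a \emph{solution} we mean a pair $(\la,u)\in\R\times\mc C^2(\bar\Om)$ satisfying \eqref{1.1} with $u\gneq0$. Solutions are extended by zero outside $\Om$, and $\ms S$ is the set of all of them. By elliptic estimates, the norms of $\mc C(\bar\Om)$, $\mc C^1(\bar\Om)$ and $\mc C^2(\bar\Om)$ induce the same topology on $\ms S$. We write $\mc P_\la(\la,u)=\la$, and $u\gg0$ means that $u>0$ in $\Om$ and $\pa u/\pa n<0$ on $\pa\Om$.

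For $a_L>0$, the main theorem of L\'opez-G\'omez, Rabinowitz and Zanolin \cite[Th.~2.1]{LRZ} provides a component $\ms D^+$ of $\ms S$ which bifurcates from $(\si_1,\infty)$, has $u\gg0$ near that point, and satisfies $\mc P_\la(\ms D^+)=(\si_1,\infty)$. When $N=1$ and $a$ is constant, these authors also describe the whole of $\ms S$. Among the questions that they leave open are the following three. Do the solutions on $\ms D^+$ tend to zero as $\la\to\infty$? What is $\mc P_\la(\ms D^+)$ when $a$ vanishes on a subdomain? What is the structure of $\ms S$ when $N>1$?

Our first goal, reached in Theorem \ref{th2.1}, is to sharpen their theorem for variable weights. If $a_L>0$, then $\|u\|_\infty$ is comparable to $(\la-\si_1)^{-1/q}$ on all of $\ms S$, which settles the first question. If $a$ vanishes on a subdomain with principal eigenvalue $\si_0$, then $\mc P_\la(\ms D^+)\supset(\si_1,\si_0)$, and an example shows that the inclusion can be strict. If $\Om$ is convex and $a$ is smooth, positive and log-convex, then every solution on $\ms D^+$ is log-concave.

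Our second and principal goal is to answer the third question for constant $a$ and large $\la$. In this case the equation has a radial solution in $\R^N$ supported in a ball of radius $R/\sqrt\la$. Its translates will be called \emph{bumps}. Let $\ms D_j^+$ be the set of solutions that are sums of $j$ non-overlapping bumps. We prove the following.
\begin{itemize}
\item If $\Om$ is strictly star-shaped or, more generally, satisfies condition \eqref{H} below, there is $\Lambda$ such that \emph{every} solution with $\la\ge\Lambda$ belongs to some $\ms D_j^+$. No bound on the energy or on the Morse index is assumed.
\item In such a domain, all but finitely many of the sets $\ms D_j^+$ are components of $\ms S$. If $\Om$ is convex, then $\ms D^+$ and $\ms D_1^+$ coincide for $\la\ge\Lambda$.
\item If $\Om$ retracts onto a circle, then for every large $\la$ there is a solution which is not a sum of bumps.
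\item If $N=2$, the classification holds if, and only if, $\Om$ is simply connected.
\end{itemize}

We now turn to related work. For constant $a$, problem \eqref{1.1} was studied by Porretta \cite{Po}, by D\'iaz and Hern\'andez \cite{DH}, who analyzed the case $N=1$, and by D\'iaz, Hern\'andez and Il'yasov \cite{DHI}. The last paper contains existence for all $\la>\si_1$, an unbounded continuum, uniqueness near $(\si_1,\infty)$, and results on solutions with compact support. For vanishing weights, variational solutions are known to exist for each $\la\in(\si_1,\si_0)$, and their behavior as $\la\uparrow\si_0$ was found recently; see \cite{DHI26} and its references. Thus the point of Theorem \ref{th2.1}(a) is that one component covers this interval. The compactly supported solutions in $\R^N$ were classified by Gui \cite{Gui} and by Cort\'azar, Elgueta and Felmer \cite{CEF}. Their result applies to a solution of \eqref{1.1} once its normal derivative is known to vanish on $\pa\Om$. Our contribution is to show that, for large $\la$, the shape of $\Om$ can force this for all solutions, and that a hole prevents it. We are not aware of an earlier result of this kind for non-radial domains.

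Several of our tools are borrowed. Moving planes are used in the form due to Berestycki and Nirenberg \cite{BN}. Combining reflection with a height bound for caps is a device from the theory of constant mean curvature surfaces \cite{Me}, which Ros and Sicbaldi \cite{RS} brought to overdetermined problems. The proof of log-concavity joins the continuity method of Caffarelli and Friedman \cite{CF} to a two-point maximum principle of Korevaar's type \cite{Ko}. Lions \cite{Li} obtained log-concave solutions of semilinear problems by a parabolic method, and Gallo, Mosconi and Squassina \cite{GMS} propagated concavity along a branch of solutions of the Lane--Emden equation. Our argument for domains with holes follows the scheme of Bahri and Coron \cite{BC}, with a computation of Brouwer degrees in place of their homological one. For the effect of topology on the analogous superlinear problem, see Dancer and Yan \cite{DY}.

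Section 2 treats variable weights. Section 3 contains the classification and its converse. Section 4 gives the example with a vanishing weight and lists some questions that remain open.

\section{The component bifurcating from infinity}

\noindent Define
$$
\si_0:=\inf\Big\{\int_\Om|\nabla v|^2\;:\;v\in H_0^1(\Om),\ \|v\|_2=1,\ av=0\hbox{ a.e.}\Big\},\qquad\inf\emptyset:=\infty.
$$
A finite infimum is attained, and $a\varphi_1\not\equiv0$. Hence $\si_0>\si_1$. If $a_L>0$, then $\si_0=\infty$. If $a^{-1}(0)$ is the closure of a smooth subdomain $\Om_0$, then $\si_0$ is the principal eigenvalue of $\Om_0$. A continuous function $u\ge0$ on a convex set is \emph{log-concave} if $u(\frac{x+y}2)\ge\sqrt{u(x)u(y)}$ for all $x,y$.

\begin{theorem}\label{th2.1}
Suppose $a\gneq0$. Exactly one component, $\ms D^+$, of $\ms S$ satisfies $\inf\mc P_\la(\ms D^+)=\si_1$. Moreover:
\begin{enumerate}
\item[{\rm(a)}] $(\si_1,\si_0)\subset\mc P_\la(\ms D^+)\subset(\si_1,\infty)$. For $\la>\si_1$ close to $\si_1$, \eqref{1.1} has a unique solution $u_\la$. It satisfies $u_\la\gg0$, and $\|u_\la\|_\infty\to\infty$ as $\la\downarrow\si_1$.
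\item[{\rm(b)}] There is $C=C(\Om)$ such that
\begin{equation}\label{2.1}
\frac{a_L}{\la-\si_1}\le\|u\|_\infty^{1-p}\le\frac{C\,a_M}{\la-\si_1}\qquad\hbox{for all }(\la,u)\in\ms S.
\end{equation}
\item[{\rm(c)}] If $\Om$ is convex, $a$ is smooth, $a_L>0$ and $\log a$ is convex, then $u$ is log-concave for every $(\la,u)\in\ms D^+$.
\end{enumerate}
\end{theorem}

For $a_L>0$, part (a) gives \cite[Th.~2.1]{LRZ}, and part (b) proves the conjecture in \cite[Rem.~2.3]{LRZ}. The proof rests on two propositions.

\begin{proposition}\label{pr2.1}
\begin{enumerate}
\item[{\rm(a)}] Every solution satisfies $au\not\equiv0$, $\la>\si_1$, and the first inequality in \eqref{2.1}.
\item[{\rm(b)}] Let $\la>\si_1$ and $t\ge0$, and let $0\le u\in\mc C^2(\bar\Om)$ satisfy
\begin{equation}\label{2.2}
-\Delta u=\la u-au^p+t\ \hbox{ in }\Om,\qquad u=0\ \hbox{ on }\pa\Om.
\end{equation}
Set $M:=\|u\|_\infty$. Then $t\le a_MM^p$ and $(\la-\si_1)M^q\le Ca_M$. If $\la M^q\ge a_M$, then also $|\nabla u|\le C_1\sqrt\la\,M$. The constants depend only on $\Om$.
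\item[{\rm(c)}] If $\beta<\si_0$, then $\|u\|_\infty$ is bounded away from zero on $\ms S\cap\{\la\le\beta\}$.
\item[{\rm(d)}] For each $\la<\si_2$ there is at most one solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying \eqref{2.2} by $\varphi_1$ gives
\begin{equation}\label{2.3}
(\la-\si_1)\int_\Om u\varphi_1+t\int_\Om\varphi_1=\int_\Om au^p\varphi_1.
\end{equation}

(a) If $au\equiv0$, then $u$ is a non-negative eigenfunction. So $u>0$ in $\Om$ and $a\equiv0$, which is excluded. The other assertions follow from \eqref{2.3} with $t=0$ and from $au^p\ge a_L\|u\|_\infty^{-q}u$.

(b) The bound on $t$ follows from \eqref{2.3}. If $\la M^q<a_M$, nothing else needs proof. Otherwise $|\Delta u|\le2\la M$, so $v(x):=u(x/\sqrt\la)/M$ satisfies $|v|\le1$ and $|\Delta v|\le2$ in $\sqrt\la\,\Om$. These domains are uniformly smooth for $\la>\si_1$. Local $W^{2,s}$ estimates therefore give $|\nabla v|\le C_1$, which is the gradient bound.

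Let $r_0^2/2$ be the principal eigenvalue of the unit ball, and let $c:=\min\{r_0,1/(2C_1)\}$. Then $u\ge M/2$ on a ball $B'\subset\Om$ of radius $c/\sqrt\la$. By the uniform interior ball condition, there is $\la_0=\la_0(\Om)$ such that, for $\la\ge\la_0$, $B'$ lies in a ball $B\subset\Om$ of radius $r_0/\sqrt\la$. Let $\varphi>0$ be a principal eigenfunction of $B$. Its eigenvalue is $\la/2$. Since $u\ge0$ and $\pa\varphi/\pa n\le0$ on $\pa B$, we have $\int_B(-\Delta u)\varphi\le\frac\la2\int_Bu\varphi$. Hence
$$
\frac{\la M}4\int_{B'}\varphi\le\frac\la2\int_Bu\varphi\le a_MM^p\int_B\varphi.
$$
By scaling, $\int_B\varphi/\int_{B'}\varphi$ is bounded independently of $\la$. Thus $\la M^q\le Ca_M$. If $\la\le\la_0$, then $\int_{B'}\varphi_1$ is bounded below, and \eqref{2.3} gives $(\la-\si_1)M^q\le Ca_M$.

(c) Suppose $(\la_k,u_k)\in\ms S$, $\la_k\le\beta$ and $\|u_k\|_\infty\to0$. Then $v_k:=u_k/\|u_k\|_2$ satisfies
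$$
\int_\Om|\nabla v_k|^2+\|u_k\|_\infty^{-q}\int_\Om av_k^2\le\beta.
$$
A weak limit point $v$ in $H_0^1(\Om)$ has $\|v\|_2=1$, $av=0$ and $\int|\nabla v|^2\le\beta<\si_0$. This is impossible.

(d) Let $u,v$ be solutions and $w:=u-v$. Testing the equation of $w$ with $w^\pm$ gives $\int|\nabla w^\pm|^2\le\la\int(w^\pm)^2$. As $\la<\si_2$, the min-max principle shows that $w^+$ or $w^-$ vanishes. So any two solutions are ordered, say $u\ge v$. From $\int(u\Delta v-v\Delta u)=0$ we get $\int au^pv^p(u^q-v^q)=0$, that is, $avw\equiv0$. Therefore $a(u^p-v^p)=aw^p$. If $w\not\equiv0$, then $v$ and $w$ are both solutions, and so they are ordered. The smaller one vanishes wherever $a>0$, contrary to (a).
\end{proof}

The next proposition uses the following case of the constant rank theorem of Bian and Guan \cite{BG}.

\begin{theoremA}
Let $z$ be a smooth convex solution of $\Delta z+H(x,z,\nabla z)=0$ in a convex domain, where $H$ is smooth and is convex in $(x,z)$ for each value of its last argument. Then $D^2z$ has constant rank.
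\end{theoremA}

\begin{proposition}\label{pr2.2}
Let $\Om$ and $a$ be as in Theorem \ref{th2.1}{\rm(c)}. Let $(\la_k,u_k)\in\ms S$, and set $v_k:=u_k/\|u_k\|_\infty$ and $b_k:=\|u_k\|_\infty^{-q}$. Suppose that $(\la_k,b_k,v_k)\to(\la,b,v)$ in $\R\times[0,\infty)\times\mc C^2(\bar\Om)$ and that $v$ is log-concave. Then $u_k$ is log-concave for large $k$.
\end{proposition}

\begin{proof}
We have $-\Delta v_k=\la_kv_k-b_kav_k^p$. In the convex domain $D:=\{v>0\}$, the convex function $z:=-\log v$ solves
$$
\Delta z-|\nabla z|^2-\la+b\,e^{qz+\log a(x)}=0,
$$
and Theorem A applies. Since $z\to\infty$ at $\pa D$, the map $\nabla z$ is onto $\R^N$, so its Jacobian does not vanish identically. Consequently
\begin{equation}\label{2.4}
D^2\log v<0\quad\hbox{in }D.
\end{equation}

Let $\psi>0$ solve $-\Delta\psi=1$ in $\Om$, $\psi=1/(4\la)$ on $\pa\Om$. Suppose that, along a subsequence, $v_k$ is not log-concave. Writing $m=\frac{x+y}2$ and $g=\sqrt{v_k(x)v_k(y)}$, we then have
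$$
\theta:=\max_{x,y\in\bar\Om}\frac{g-v_k(m)}{\psi(m)}>0.
$$
At a maximum point, $x\ne y$ and $v_k(x),v_k(y)>0$. Thus $g-v_k(m)-\theta\psi(m)$ has an interior maximum there, equal to zero. The first order conditions give
\begin{equation}\label{2.5}
\nabla\log v_k(x)=\nabla\log v_k(y).
\end{equation}
Replace $(x,y)$ by $(x+h,y+h)$ and take the Laplacian in $h$ at $h=0$. By \eqref{2.5}, the inequality of arithmetic and geometric means, and the convexity of $\log a$,
$$
\Delta_hg=\frac g2\Big(\frac{\Delta v_k(x)}{v_k(x)}+\frac{\Delta v_k(y)}{v_k(y)}\Big)\ge-\la_kg+b_ka(m)g^p.
$$
So the second order condition yields
$$
\theta+b_ka(m)\big(g^p-v_k(m)^p\big)\le\la_k\big(g-v_k(m)\big).
$$
Dividing by $g-v_k(m)=\theta\psi(m)$ and using the concavity of $s\mapsto s^p$, we obtain
\begin{equation}\label{2.6}
\frac1{\psi(m)}+p\,b_ka_Lg^{-q}\le\la_k.
\end{equation}

It follows that $g\ge\delta$ for large $k$, with $\delta>0$ independent of $k$. This is clear if $b>0$. If $b=0$, then $v=\varphi_1$, \eqref{2.6} keeps $m$ away from $\pa\Om$, and $g>v_k(m)$. Since $v_k\le1$, we get $v_k(x),v_k(y)\ge\delta^2$. So, for large $k$, $x$ and $y$ lie in the compact convex set $\{v\ge\delta^2/2\}$. By \eqref{2.4}, $D^2\log v_k<0$ on this set for large $k$. Then \eqref{2.5} forces $x=y$, a contradiction.
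\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2.1}]
Part (b) is contained in Proposition \ref{pr2.1}(a),(b).

Let $Q$ be the cone of non-negative functions in $\mc C(\bar\Om)$. For $h\in Q$, let $A(h)$ be the unique $w\in H_0^1(\Om)$ with $-\Delta w+a|w|^{p-1}w=h$, obtained by convex minimization. By comparison, $0\le A(h)\le(-\Delta)^{-1}h$. Elliptic estimates and uniqueness then show that $A:Q\to Q$ is completely continuous. For $\la>0$, the solutions of \eqref{1.1} are the non-zero fixed points of $u\mapsto A(\la u)$.

Fix $\si_1<\alpha<\beta<\si_0$. We use the fixed point index in $Q$; see \cite{Am}. By Proposition \ref{pr2.1}(c), there is $r>0$ such that all solutions with $\la\le\beta$ have $\|u\|_\infty>r$. Deforming $\la$ to $0$ shows that the index on $\{\|u\|_\infty<r\}$ is $1$. By Proposition \ref{pr2.1}(b), there is $\rho>r$ such that the fixed points of $u\mapsto A(\la u+t)$ with $\la\ge\alpha$ and $t\ge0$ have $\|u\|_\infty<\rho$, and there are none for large $t$. So the index on $\{\|u\|_\infty<\rho\}$ is $0$. Hence the index on $\{r<\|u\|_\infty<\rho\}$ is $-1$ for all $\la\in[\alpha,\beta]$. The Leray--Schauder continuation theorem gives a connected subset of $\ms S$ with projection $[\alpha,\beta]$.

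Fix $\la_*\in(\si_1,\min\{\si_0,\si_2\})$. By Proposition \ref{pr2.1}(d), all these sets with $\alpha<\la_*<\beta$ share the solution at $\la_*$. So they lie in one component, $\ms D^+$, which contains all solutions with $\la\le\la_*$. As $\la\downarrow\si_1$ we have $\|u_\la\|_\infty\to\infty$, for otherwise compactness and Proposition \ref{pr2.1}(c) would give a solution with $\la=\si_1$. By Schauder estimates, $u_\la/\|u_\la\|_\infty\to\varphi_1$ in $\mc C^2(\bar\Om)$. Hence $u_\la\gg0$ for $\la$ near $\si_1$. This proves the first assertion and (a).

In the setting of (c), $\varphi_1$ is log-concave by the theorem of Brascamp and Lieb \cite{BL}. Proposition \ref{pr2.2} with $b=0$ shows that $u_\la$ is log-concave for $\la$ near $\si_1$. With $b>0$, it shows that the log-concave solutions form an open subset of $\ms D^+$. This subset is also closed, so it is all of $\ms D^+$.
\end{proof}

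\section{The autonomous multidimensional model}

\noindent Throughout this section $a$ is a positive constant. We need the following known result \cite{Gui,CEF}; see also \cite{SZ} for the symmetry and \cite{PS,ST} for the uniqueness of the radial solution.

\begin{theoremB}
The equation $-\Delta U=U-U^p$ has a radial solution $0\le U\in\mc C^2(\R^N)$ such that $\{U>0\}$ is a ball $B_R(0)$, $R=R(N,p)$. Every non-negative, compactly supported $\mc C^1$ weak solution in $\R^N$ whose positivity set is non-empty and connected is a translate of $U$.
\end{theoremB}

The \emph{bump} centered at $y$ is
$$
U_{\la,y}(x):=(a/\la)^{1/q}\,U\big(\sqrt\la\,(x-y)\big).
$$
For $j\ge1$, let $\ms D_j^+\subset\ms S$ be the set of pairs $(\la,\sum_{i=1}^jU_{\la,x_i})$ for which the open balls $B_{R/\sqrt\la}(x_i)$ are pairwise disjoint and contained in $\Om$. These solutions will be called \emph{sums of bumps}. If $r_j$ is the largest common radius of $j$ disjoint open balls in $\Om$, then
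$$
\mc P_\la(\ms D_j^+)=[\Sigma_j,\infty),\qquad\Sigma_j:=(R/r_j)^2.
$$
For $N=1$ one has $R=\pi/q$, and these are the thresholds found in \cite{LRZ}.

Our geometric hypothesis is:
\begin{equation}\label{H}
\hbox{there is }\Phi\in\mc C^2(\R^N)\hbox{ such that }D^2\Phi>0\hbox{ on }\bar\Om\hbox{ and }\tfrac{\pa\Phi}{\pa n}>0\hbox{ on }\pa\Om.\tag{H}
\end{equation}
It holds with $\Phi=|x-x_*|^2$ if $\Om$ is strictly star-shaped, that is, if $(x-x_*)\cdot n>0$ on $\pa\Om$ for some $x_*$. In particular, it holds if $\Om$ is convex.

\begin{theorem}\label{th3.1}
Suppose \eqref{H}. There is $\Lambda=\Lambda(\Om,p)>\si_1$ such that:
\begin{enumerate}
\item[{\rm(a)}] Every solution with $\la\ge\Lambda$ is a sum of bumps.
\item[{\rm(b)}] The components of $\ms S\cap\{\la\ge\Lambda\}$ are the sets $\ms D_j^+\cap\{\la\ge\Lambda\}$, $j\ge1$. If $\Sigma_j>\Lambda$, then $\ms D_j^+$ is a component of $\ms S$.
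\item[{\rm(c)}] There is a finite non-empty set $I$ such that $\ms D^+$ coincides with $\bigcup_{j\in I}\ms D_j^+$ for $\la\ge\Lambda$. If $\Om$ is convex, then $I=\{1\}$.
\end{enumerate}
\end{theorem}

In the opposite direction we have the next result, where $\Sp^{2j-1}$ denotes the unit sphere of $\CC^j$.

\begin{theorem}\label{th3.2}
Suppose that there are continuous maps $h:\Sp^1\to\Om$ and $\vartheta:\Om\to\Sp^1$ with $\vartheta\circ h=\mathrm{id}$. Then, for every
$$
\la\ge\big(R/\operatorname{dist}(h(\Sp^1),\pa\Om)\big)^2,
$$
problem \eqref{1.1} has a solution which is not a sum of bumps.
\end{theorem}

\begin{corollary}\label{co3.1}
Let $N=2$. If $\Om$ is simply connected, the conclusions of Theorem \ref{th3.1} hold. Otherwise, for every large $\la$, some solution is not a sum of bumps.
\end{corollary}

\subsection{A height estimate for monotone caps}
We begin with the standard dead core lemma.

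\begin{lemma}\label{le3.1}
Given $\la,r>0$, there is $\delta=\delta(N,p,\la,r)>0$ with the following property. If $w\in\mc C(\bar B_r(y))$, $0\le w\le\delta$, and $-\Delta w\le\la w-w^p$ classically in $B_r(y)\cap\{w>0\}$, then $w(y)=0$.
\end{lemma}

\begin{proof}
The function $b(x):=\delta(|x-y|/r)^{2/q}$ satisfies $\Delta b=C(N,p)\delta^qr^{-2}b^p$. For small $\delta$ we have $\Delta b\le b^p/2$, and $\Delta w\ge w^p/2$ where $w>0$. So $w-b$ is subharmonic where it is positive, and $w-b\le0$ on $\pa B_r(y)$. Hence $w\le b$.
\end{proof}

The next lemma says that a solution cannot be positive and monotone over a long distance. No regularity of its positivity set is required.

\begin{lemma}\label{le3.2}
For every $K>0$ there is $\ell=\ell(N,p,K)$ with the following property. Let $w:\R^N\to[0,K]$ be $K$-Lipschitz and compactly supported, with $-\Delta w=w-w^p$ in $\{w>0\}$. Let $G$ be a component of $\{w>0\}\cap\{x_N>0\}$ in which $\pa_Nw\le0$. Then $G\subset\{x_N\le\ell\}$.
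\end{lemma}

\begin{proof}
Let $f(s):=s-s^p$. In $G$ the function $w$ is smooth, and $\phi:=-\pa_Nw\ge0$ solves $-\Delta\phi=f'(w)\phi$. Every upward ray from a point of $G$ leaves $G$ at a zero of $w$, so $\phi\not\equiv0$. By the strong maximum principle, $\phi>0$ in $G$. Testing its equation with $\zeta^2/\phi$ gives
$$
\int_Gf'(w)\zeta^2\le\int_G|\nabla\zeta|^2
$$
for every Lipschitz $\zeta$ with compact support in $G$.

Let $\eta$ be Lipschitz on $\R^N$ and vanish for $x_N\le1$. Take $\zeta=(w-\ep)^+\eta$ in $G$, and test the equation of $w$ in $G$ with $(w-\ep)^+\eta^2$. Since $f'(w)w^2$ is bounded, we may let $\ep\downarrow0$ to find
$$
\int_Gf'(w)w^2\eta^2\le\int_G|\nabla(w\eta)|^2=\int_Gf(w)w\eta^2+\int_Gw^2|\nabla\eta|^2.
$$
Now $f'(w)w^2-f(w)w=qw^{1+p}\ge4\kappa^2w^2$, where $\kappa:=\frac12\sqrt{qK^{-q}}$. Therefore
$$
4\kappa^2\int_Gw^2\eta^2\le\int_Gw^2|\nabla\eta|^2.
$$
Let $y\in G$ with $y_N\ge4$, and choose $\eta(x)=\min\{1,(x_N-1)^+\}\,e^{-\kappa|x-y|}$. Then
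\begin{equation}\label{3.1}
\kappa^2\int_Gw^2\eta^2\le K^2\int_{\{1<x_N<2\}}e^{-2\kappa|x-y|}\,dx.
\end{equation}
The right side depends only on $N$, $p$, $K$ and $y_N$, and tends to $0$ as $y_N\to\infty$.

On the other hand, apply Lemma \ref{le3.1}, with $\la=r=1$, to the function equal to $w$ in $G$ and to $0$ elsewhere. It gives a point of $G\cap\bar B_1(y)$ at which $w>\delta$. The ball of radius $\delta/(2K)<\frac12$ about this point lies in $G$, and $w\ge\delta/2$ and $\eta\ge e^{-2\kappa}$ on it. So the left side of \eqref{3.1} exceeds a positive constant depending only on $N$, $p$ and $K$. This bounds $y_N$.
\end{proof}

\subsection{The classification}
The planes will be moved from an extreme point of the support of the solution rather than from an extreme point of $\Om$. This is why $\Om$ need not be convex.

\begin{proof}[\bf Proof of Theorem \ref{th3.1}]
By \eqref{H} and uniform continuity, there are $c,r>0$ such that $D^2\Phi\ge2c\,\mathrm{Id}$ in the $r$-neighborhood of $\bar\Om$, and
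\begin{equation}\label{3.2}
\nabla\Phi(x)\cdot n(y)>0\quad\hbox{if }x\in\bar\Om,\ y\in\pa\Om,\ |x-y|\le r.
\end{equation}
Set $\gamma:=c/\max_{\bar\Om}|\nabla\Phi|$, and fix $t_1>0$ with $\sqrt{t_1/\gamma}+2t_1<r$. By Proposition \ref{pr2.1}(a),(b), there is $K=K(\Om,p)$ such that, for every solution with $\la\ge2\si_1$, the function
\begin{equation}\label{3.3}
w(x):=(\la/a)^{1/q}u(x/\sqrt\la)
\end{equation}
is bounded by $K$ and is $K$-Lipschitz on $\R^N$. With $\ell$ from Lemma \ref{le3.2}, fix
$$
\Lambda>\max\{2\si_1,(\ell/t_1)^2\}.
$$

Let $(\la,u)\in\ms S$ with $\la\ge\Lambda$. At a zero of $u$ in $\Om$ we have $\nabla u=0$, $D^2u\ge0$ and $\Delta u=0$, whence $D^2u=0$. So the restriction of $u$ to a component of $\{u>0\}$, extended by zero, belongs to $\mc C^2(\Om)\cap\mc C(\bar\Om)$ and satisfies \eqref{1.1}. By boundary regularity it is a solution. Only finitely many bumps fit in $\Om$. Thus, to prove (a), we may assume that $D:=\{u>0\}$ is connected, and must show that $u$ is a bump.

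\emph{Step 1: the caps.} Let $\Phi$ attain its maximum over $\bar D$ at a point which we take as the origin, and write $B_r=B_r(0)$. For $x\in\bar D\cap B_r$,
$$
0\ge\Phi(x)-\Phi(0)\ge\nabla\Phi(0)\cdot x+c|x|^2.
$$
The origin is not isolated in $\bar D$, so $\nabla\Phi(0)\ne0$. Rotate the axes so that this vector has the direction of $e_N$. Then $x_N\le-\gamma|x|^2$ on $\bar D\cap B_r$. For $0<t\le t_1$, set
$$
T_t:=\{x_N=-t\},\qquad D_t:=D\cap B_r\cap\{x_N>-t\}.
$$
Let $x^t$ be the reflection of $x$ in $T_t$, and $u^t(x):=u(x^t)$. Every $x\in\bar D_t$ satisfies $|x|\le\sqrt{t/\gamma}$ and $|x-x^t|\le2t$, so the segment $[x,x^t]$ lies in $B_r$. In particular $\bar D_t\subset B_r$, and so $D_t$ is a union of components of $D\cap\{x_N>-t\}$.

By \eqref{3.2}, $e_N\cdot n>0$ on $\pa\Om\cap B_r$. A point of $\bar\Om\cap B_r$ moving in the direction $-e_N$ is therefore in $\Om$ at once, and cannot leave $\Om$ while it remains in $B_r$. Hence
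\begin{equation}\label{3.4}
x^t\in\Om\quad\hbox{for all }x\in\bar D_t\setminus T_t.
\end{equation}

\emph{Step 2: the plane stops before $t_1$.} Let $A_t:=\{x\in D_t:u(x)>u^t(x)\}$. The Lipschitz function $V:=u-u^t$ vanishes on $\pa A_t$, because $\pa D_t\subset T_t\cup\{u=0\}$. By \eqref{3.4}, $u^t$ satisfies the equation in $D_t$. Thus
$$
-\Delta V=\la V-a\big(u^p-(u^t)^p\big)\le\la V\quad\hbox{in }A_t.
$$
Testing with $V$ and using Poincar\'e's inequality, we see that
\begin{equation}\label{3.5}
\hbox{either}\quad A_t=\emptyset\quad\hbox{or}\quad|A_t|\ge c_N\la^{-N/2}.
\end{equation}
Since $|D_t|\to0$ as $t\downarrow0$, the number
$$
\tau:=\sup\{t\in(0,t_1]:A_s=\emptyset\hbox{ for all }s\in(0,t]\}
$$
is well defined and positive. By continuity, $u\le u^\tau$ in $D_\tau$. Moreover, $\pa_Nu\le0$ in $D_\tau$, and $0\in\bar D_\tau$. Applying Lemma \ref{le3.2} to a translate of \eqref{3.3} and to each component of the rescaled cap, we get $\tau\sqrt\la\le\ell$. Hence $\tau<t_1$.

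\emph{Step 3: symmetry.} If $u<u^\tau$ throughout $D_\tau$, then the characteristic function of $A_t$ tends to zero off $T_\tau$ as $t\downarrow\tau$. So $|A_t|\to0$, and \eqref{3.5} contradicts the definition of $\tau$. Thus $u=u^\tau$ at some point of a component $G$ of $D_\tau$. In $G$ we have $0<u\le u^\tau$, so $u^\tau-u$ solves a linear equation with a locally bounded coefficient. By the strong maximum principle, $u=u^\tau$ in $G$. The same then holds on $\bar G\cup\bar G^\tau$, where $\bar G^\tau$ is the reflection of $\bar G$.

The set $Z:=D\cap(\bar G\cup\bar G^\tau)$ is therefore symmetric about $T_\tau$, and it is closed in $D$. A point of $D\cap\bar G$ lies in $G$ or on $T_\tau$. In the second case, a small open upper half-ball centered at the point is contained in $D_\tau$ and meets $G$. So this half-ball lies in $G$, and the whole ball lies in $Z$. Hence $Z$ is open, and $Z=D$. It follows that $\bar D\subset\bar G\cup\bar G^\tau$ and that $u=u^\tau$ in $\R^N$.

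\emph{Step 4: the normal derivative vanishes.} Suppose that $y\in\pa\Om$ and $\nabla u(y)\ne0$. Then $y\in\bar D$, and \eqref{3.4} shows that $y\in\bar G$. Thus $e_N\cdot n(y)>0$. For some $c'>0$ and all small $s>0$,
$$
u(y-se_N)\ge c's,\qquad u(y+se_N)=0.
$$
By symmetry, $y\notin T_\tau$. So $y^\tau\in\Om$ by \eqref{3.4}. But $u(y^\tau)=0$ and $u(y^\tau+se_N)\ge c's$, which is impossible at an interior minimum. Hence $\nabla u=0$ on $\pa\Om$, and $u$ is a compactly supported $\mc C^1$ weak solution in $\R^N$. By Theorem B, it is a bump. This proves (a).

\emph{Step 5: the components.} Any two unordered $j$-tuples of distinct points of $\Om$ can be joined by a path of such tuples. For large $\la$, the corresponding balls are disjoint and lie in $\Om$ all along the path. Since $\la$ can always be increased with the centers fixed, both $\ms D_j^+$ and $\ms D_j^+\cap\{\la\ge\Lambda\}$ are path connected. They are closed in $\ms S$, since the centers range over a bounded set and the constraints on them are closed. On $\ms D_j^+$,
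$$
\int_\Om u=j\,(a/\la)^{1/q}\la^{-N/2}\int_{\R^N}U.
$$
So, by (a), $j$ is a continuous function on $\ms S\cap\{\la\ge\Lambda\}$. In particular, $\ms D_j^+$ is open in $\ms S$ if $\Sigma_j>\Lambda$. This proves (b).

Let $I$ be the set of those $j$ for which $\ms D_j^+$ meets $\ms D^+$, and hence is contained in it. It is non-empty by (a) and Theorem \ref{th2.1}(a). It is finite by (b), because $\Sigma_j\to\infty$. A sum of two or more bumps has a disconnected positivity set, so it is not log-concave. Thus Theorem \ref{th2.1}(c) gives $I=\{1\}$ when $\Om$ is convex.
\end{proof}

\subsection{Simply connected plane domains}

\begin{proposition}\label{pr3.1}
If $N=2$ and $\Om$ is simply connected, then \eqref{H} holds.
\end{proposition}

\begin{proof}
We use two known facts about a closed smooth Jordan domain $X\subset\R^2$ with its intrinsic length metric. Its shortest paths are of class $\mc C^1$ \cite{AA}, and it is a CAT(0) space \cite[Th.~2.1]{Bi}. By the CAT(0) inequality, if $d$ is the intrinsic distance from a fixed point, then $d(x)^2-|x|^2$ is convex along every segment contained in $X$.

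Let $s\in\mc C^\infty(\R^2)$ be negative in $\Om$, positive outside $\bar\Om$, equal to the signed distance near $\pa\Om$, and constant near infinity. Fix $o\in\Om$, and $c_0>0$ with $c_0\|D^2s\|\le1$. Let $\ep>0$. Choose $\delta\in(0,c_0\ep^2/8)$ so small that $s(o)<-\delta$ and that $X:=\{s\le\delta\}$ is a closed smooth Jordan domain. Let $d$ be the distance from $o$ in $X$. It is locally $1$-Lipschitz in the interior of $X$, and is bounded by a constant $L$ independent of $\ep$ and $\delta$. We claim that
\begin{equation}\label{3.6}
\nabla d\cdot\nabla s\ge-\ep\quad\hbox{a.e. in }\{|s|<\delta\}.
\end{equation}

Let $d$ be differentiable at $x$, with $|s(x)|<\delta$, and let $\xi$ be the unit speed shortest path from $x$ to $o$. As $d(\xi(t))=d(x)-t$, we have $\xi'(0)=-\nabla d(x)$. The path is straight until it meets $\pa X$. If \eqref{3.6} fails at $x$, then $(s\circ\xi)'>\ep/2$ on this straight part, as long as $t\le c_0\ep/2$. By the choice of $\delta$, the path reaches $\pa X$ within this time, before reaching $o$, and with $(s\circ\xi)'>0$. But there the $\mc C^1$ function $s\circ\xi$ has an interior maximum. This contradiction proves \eqref{3.6}.

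Let $\Phi_0$ be a mollification of $d^2$ at a sufficiently small scale. It is smooth near $\bar\Om$ and satisfies $D^2\Phi_0\ge2\,\mathrm{Id}$ on $\bar\Om$. By \eqref{3.6}, $\pa\Phi_0/\pa n\ge-3L\ep$ on $\pa\Om$. If $3L\ep<c_0$, then $\Phi_0+c_0s$, cut off away from $\bar\Om$, satisfies \eqref{H}.
\end{proof}

\subsection{Domains with holes}
The degree of a map from $\Sp^{2j-1}$ to $\CC^j\setminus\{0\}$ means the Brouwer degree of its normalization. We identify $\Sp^{2j-1}\cap\{\zeta_i=0\}$ with $\Sp^{2j-3}$ by deleting the $i$-th coordinate.

\begin{lemma}\label{le3.3}
Let $j\ge2$ and let $g:\Sp^{2j-1}\to\CC^{j-1}$ be continuous. Suppose that, for each $i$, its restriction to $\{\zeta_i=0\}$ has no zeros and has degree $d$. Then $\zeta\mapsto(g(\zeta),\zeta_1\cdots\zeta_j)$ has degree $jd$.
\end{lemma}

\begin{proof}
By approximation, we may take $g$ smooth on the closed unit ball. By Sard's theorem, there is an arbitrarily small $y\in\CC^{j-1}$ which is a regular value of each $g|_{\{\zeta_i=0\}}$ and is not attained where two coordinates vanish. The preimage of $(y,0)$ is then the disjoint union of the preimages of $y$ under these $j$ restrictions. At a point of the $i$-th one, the real Jacobian of the full map is $\prod_{k\ne i}|\zeta_k|^2$ times that of $g|_{\{\zeta_i=0\}}$, because permutations of complex coordinates preserve orientation. Adding the signs gives $jd$.
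\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3.2}]
Multiplying $u$ by a constant, we may take $a=1$. Fix $\la$ as in the statement, and suppose that every solution for this $\la$ is a sum of bumps.

\emph{Step 1: the functional.} For $u\in H_0^1(\Om)$ with $u^+\ne0$, set
$$
J(u):=\frac{\la\|u^+\|_2^2-\|\nabla u\|_2^2}{\|u^+\|_{p+1}^2}.
$$
This functional is of class $\mc C^1$ and homogeneous of degree zero, with
\begin{equation}\label{3.7}
\tfrac12\|u^+\|_{p+1}^2\,J'(u)=\Delta u+\la u^+-J(u)\|u^+\|_{p+1}^{q}(u^+)^p.
\end{equation}
Let $S:=\{\|\nabla u\|_2=1\}$ and, for $c>0$, $J^c:=\{u\in S:u^+\ne0,\ J(u)\ge c\}$. The inequality $\la\|u^+\|_2^2\ge1$ holds on $J^c$ and on its weak closure. By the compactness of $H_0^1\subset L^2$, $\|u^+\|_{p+1}$ is bounded away from zero on $J^c$. So $J^c$ is closed and $J$ is bounded above. By \eqref{3.7} and the same compactness, $J|_S$ satisfies the Palais--Smale condition at positive levels.

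By \eqref{3.7} and the maximum principle, the critical points of $J|_S$ at positive levels are the normalized solutions of \eqref{1.1}. A solution has $J(u)=(\int u^{p+1})^{-q/(p+1)}$. Thus the only possible positive critical values are
$$
c_j:=(j\omega)^{-q/(p+1)},\quad j\ge1,\qquad\hbox{where }\ \omega:=\int_{\R^N}U_{\la,0}^{p+1}.
$$
They decrease with $j$. A positive supremum of $J$ is a critical value, so $J\le c_1$. The critical set $K_j$ at the level $c_j$ consists of the normalized sums of $j$ bumps, and it is empty for large $j$. It is a one-to-one continuous image of the compact set of admissible unordered $j$-tuples of centers, and so is homeomorphic to that set.

\emph{Step 2: test maps.} For $\zeta\in\Sp^{2j-1}$, define
$$
u_\zeta:=\Big(\sum_{\zeta_i\ne0}|\zeta_i|^2\,U_{\la,h(\zeta_i/|\zeta_i|)}^2\Big)^{1/2},\qquad\Psi_j(\zeta):=\frac{u_\zeta}{\|\nabla u_\zeta\|_2}.
$$
By the choice of $\la$, these bumps belong to $H_0^1(\Om)$. The Euclidean norm acts continuously from $H_0^1(\Om;\R^j)$ to $H_0^1(\Om)$, so $\Psi_j:\Sp^{2j-1}\to S$ is continuous. For $j\ge2$, its restriction to each $\{\zeta_i=0\}$ is $\Psi_{j-1}$.

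We have $\|u_\zeta\|_2=\|U_{\la,0}\|_2$ and, by the Cauchy--Schwarz inequality, $\|\nabla u_\zeta\|_2\le\|\nabla U_{\la,0}\|_2$, the norms of $U_{\la,0}$ being taken over $\R^N$. So the numerator of $J(u_\zeta)$ is at least $\omega$. Since $s\mapsto s^{(p+1)/2}$ is subadditive and concave,
$$
\int_\Om u_\zeta^{p+1}\le\omega\sum_i|\zeta_i|^{p+1}\le\omega j^{q/2}.
$$
Equality throughout requires that all the $|\zeta_i|$ be equal and that the bumps do not overlap. Hence
\begin{equation}\label{3.8}
J(\Psi_j(\zeta))\ge c_j,
\end{equation}
and, if equality holds, then all $\zeta_i\ne0$ and $\Psi_j(\zeta)$ is the element of $K_j$ with centers $h(\zeta_i/|\zeta_i|)$.

\emph{Step 3: the induction.} We claim that, for every $j\ge1$ and $c\in(c_{j+1},c_j]$,
\begin{equation}\label{3.9}
\hbox{there is a continuous }G:J^c\to\CC^j\setminus\{0\}\hbox{ with }\deg(G\circ\Psi_j)=j!.
\end{equation}
On $K_j$, define $\Theta:=\vartheta(x_1)\cdots\vartheta(x_j)$, where the $x_i$ are the centers. Extend it to a continuous map $\Theta:S\to\CC$ by Tietze's theorem, taking $\Theta=0$ if $K_j=\emptyset$. Then $\mc N:=\{\Theta\ne0\}$ is an open neighborhood of $K_j$. By Step 2,
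\begin{equation}\label{3.10}
\Theta(\Psi_j(\zeta))=\frac{\zeta_1\cdots\zeta_j}{|\zeta_1\cdots\zeta_j|}\quad\hbox{whenever }J(\Psi_j(\zeta))=c_j.
\end{equation}
There is no critical value in $(c_{j+1},c_j)$. So the deformation lemma \cite[Ch.~II, \S3]{St} provides $\ep>0$ and a homotopy $\eta_t:J^c\to J^c$, $0\le t\le1$, with
$$
\eta_0=\mathrm{id},\qquad J\circ\eta_t\ge J,\qquad\eta_t=\mathrm{id}\ \hbox{ on }K_j,\qquad\eta_1(J^c)\subset J^{c_j+\ep}\cup\mc N.
$$
For $j=1$, we have $J^{c_1+\ep}=\emptyset$ and $\Psi_1(\Sp^1)\subset K_1$. Then $G:=\Theta\circ\eta_1$ has no zeros and $G\circ\Psi_1=\mathrm{id}$, as required.

Let $j\ge2$, and assume \eqref{3.9} for $j-1$. Consider the compact set
$$
Y:=\{\eta_t(\Psi_j(\zeta)):0\le t\le1,\ \zeta\in\Sp^{2j-1}\}.
$$
By Step 2 and the properties of $\eta_t$, we have $J>c_j$ on $Y\setminus K_j$. By compactness and \eqref{3.10}, we can choose $c'$, with $c_j<c'<\min\{c_j+\ep,c_{j-1}\}$, so close to $c_j$ that
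\begin{gather}
Y\subset\{J>c'\}\cup\mc N,\label{3.11}\\
\operatorname{Re}\big(\Theta(\Psi_j(\zeta))\,\overline{\zeta_1\cdots\zeta_j}\,\big)>0\quad\hbox{whenever }J(\Psi_j(\zeta))\le c'.\label{3.12}
\end{gather}
Let $G':J^{c'}\to\CC^{j-1}\setminus\{0\}$ be given by the induction hypothesis. On $J^c$, set
$$
F:=\big((J-c')^+G',\,\Theta\big),
$$
where the first entry is $0$ when $J\le c'$. This map is continuous and has no zeros in $\{J>c'\}\cup\mc N$. So $G:=F\circ\eta_1$ has no zeros in $J^c$. By \eqref{3.11}, $G\circ\Psi_j$ is homotopic in $\CC^j\setminus\{0\}$ to $F\circ\Psi_j=:(g,\Theta\circ\Psi_j)$.

The map $g$ vanishes only where $J\circ\Psi_j\le c'$. Hence, by \eqref{3.12}, the linear homotopy from $(g,\Theta\circ\Psi_j)$ to $(g,\zeta_1\cdots\zeta_j)$ has no zeros. On each $\{\zeta_i=0\}$ we have $J\circ\Psi_j\ge c_{j-1}>c'$, so there $g$ is a positive function times $G'\circ\Psi_{j-1}$, and has degree $(j-1)!$. Lemma \ref{le3.3} now gives \eqref{3.9}.

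\emph{Step 4: conclusion.} Choose $j$ with $K_{j+1}=\emptyset$. By Step 2, $\min J\circ\Psi_{j+1}>c_{j+1}$. So $\Psi_{j+1}$ takes its values in $J^c$ for some $c\in(c_{j+1},c_j]$. With $G$ from \eqref{3.9}, the map $G\circ\Psi_{j+1}$ extends $G\circ\Psi_j$ from $\Sp^{2j-1}$ to $\Sp^{2j+1}$ without zeros. As $\Sp^{2j-1}$ is contractible in $\Sp^{2j+1}$, we get $\deg(G\circ\Psi_j)=0$. This contradicts \eqref{3.9}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{co3.1}]
The first assertion follows from Proposition \ref{pr3.1}. If $\Om$ is not simply connected, it contains a Jordan curve surrounding a point $x_*\notin\Om$. By the Schoenflies theorem, $\R^2\setminus\{x_*\}$ retracts onto this curve. So Theorem \ref{th3.2} applies.
\end{proof}

\section{Final comments}

\noindent In \cite[Rem.~2.1]{LRZ} it is asked whether $\mc P_\la(\ms D^+)=(\si_1,\si_0)$ when $a^{-1}(0)=\bar\Om_0\subset\Om$. Theorem \ref{th2.1}(a) gives the inclusion that was missing there. The opposite inclusion is stated in that remark, but the test function argument behind it applies only to solutions that do not vanish identically in $\Om_0$. For the component of non-negative solutions, it can fail.

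\begin{theorem}\label{th4.1}
Let $\Om=(0,2)$. There is a weight $0\le a\in\mc C^1[0,2]$, whose zero set is a non-degenerate compact interval in $\Om$, such that $\si_0<\infty$ and $\mc P_\la(\ms D^+)=(\si_1,\infty)$.
\end{theorem}

\begin{proof}
Let $\tilde a(x):=1+((1-x)^+)^2$, and fix $\mu>(2\pi/q)^2$. Let $u$ be a solution for the weight $\tilde a$ and $\la=\mu$. The function
$$
E:=\tfrac12(u')^2+\tfrac\mu2u^2-\tfrac{1}{p+1}\tilde a\,u^{p+1}
$$
satisfies $E(0)\ge0$ and $E'=-\tilde a'u^{p+1}/(p+1)\ge0$, and it is constant on $[1,2]$. If this constant were positive, $u$ would have no zero in $(1,2)$. But by \cite[Sect.~3.2]{LRZ}, an orbit with positive energy remains positive on intervals of length less than $2\pi/(q\sqrt\mu)<1$. Therefore $E\equiv0$. So $u=0$ on $[0,1]$, and $u$ is a sum of bumps supported in $[1,2]$.

Now let $a_\ep:=\chi_\ep\tilde a$, where $0\le\chi_\ep\le1$ is smooth, vanishes exactly for $|x-\frac12|\le\ep$, and equals $1$ for $|x-\frac12|\ge2\ep$. For small $\ep$ we have $\si_0=(\pi/(2\ep))^2>\mu>\si_1$. By Theorem \ref{th2.1}, the component $\ms D^+$ for $a_\ep$ contains a point $(\mu,u_\ep)$, and the $u_\ep$ are bounded in $\mc C^2[0,2]$. Every $\mc C^1$ limit point as $\ep\downarrow0$ is either zero or a solution for $\tilde a$. Hence $u_\ep\to0$ uniformly on $[0,1]$.

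Fix $0<\rho<\pi/(2\sqrt\mu)$, and note that $\rho<\frac14$. For small $\ep$, Lemma \ref{le3.1} with $r=\rho/2$ gives $u_\ep(\frac12\pm\rho)=0$. Since $-u_\ep''\le\mu u_\ep$ and $\mu<(\pi/(2\rho))^2$, the function $u_\ep$ vanishes between these two points. So it is a solution for $\tilde a$, and hence a sum of bumps supported in $[1,2]$. Keeping their centers fixed and letting $\la$ increase from $\mu$ to $\infty$ gives a path in $\ms D^+$.
\end{proof}

Several questions are not settled here. Theorem \ref{th3.1} does not give the best value of $\Lambda$. Necessarily $\Lambda\ge\Sigma_1$, and $\Lambda=\Sigma_1$ is admissible for an interval \cite{LRZ}. We do not know whether it is admissible for every convex domain. For non-convex domains satisfying \eqref{H}, we have not determined the finite set $I$. For $N\ge3$, some domains satisfy the hypotheses of neither Theorem \ref{th3.1} nor Theorem \ref{th3.2}. Finally, the reflection argument uses that $a$ is constant, and we have no classification for variable weights.

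\end{document}
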